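\documentclass[a4paper,12pt,oneside]{book}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{THE ERD\H OS--TUR\'AN LAW FOR PERMUTATIONS WITH RESTRICTED POSITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Introduction}

\section*{Actuality}
Erd\H os and Tur\'an \cite{ET} showed that the logarithm of the order of a
uniform random permutation is asymptotically normal. Their law has been
refined and extended to the Ewens measure \cite{BT} and to the set of
$k$-th powers in $S_n$ \cite{Z}. These measures are constant on conjugacy
classes, and their cycle types have explicit generating functions.

Both properties are lost when each point $i$ has its own list of permitted
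images $\sigma(i)$. Such permutations occur in statistics \cite{DGH}, and
in graph theory as cycle factors and $2$-factors. Their number is a
permanent. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser
\cite{C} ask which statistics of the cycle structure of a uniform
permutation have analogues in this setting.

\section*{Aims and problems}
We determine the joint distribution of all cycle lengths above a
logarithmic threshold, for every system of restrictions which has a
spectral gap and leaves polylogarithmically many choices at each point.
From this we derive the Erd\H os--Tur\'an law with the optimal rate. We
also show that a spectral gap alone does not imply this law.

\section*{Methods}
Generating functions are replaced by two switching arguments. The first
shows that the trajectory of a point behaves like a Markov chain, so that
long arcs of the permutation are equidistributed. It counts alternating
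cycles by random walks, an idea used for dense graphs by Granet and Joos
\cite{GJ}. Equidistribution of a self-avoiding walk was used to count
Hamilton cycles by Cuckler and Kahn \cite{CK}, and our matrix concentration
argument is that of Ahlswede and Winter \cite{AW}. The second switching
splits one cycle into two of exactly prescribed lengths. It plays the part
of a transposition, which in a sparse graph may never be available.

\section*{Novelty}
To our knowledge Theorems \ref{local}--\ref{example} are new. For several
dense non-uniform models Mukherjee \cite{Mu} found the limit law of the
cycles of bounded length. Adler and Haber \cite{AH} study the number of
cycles of a $2$-factor when the regular graph is itself random. The
existence of Hamilton cycles in undirected expanders is treated in
\cite{DMMPS,BJ,My}. Krivelevich \cite{Kr} counted them in pseudorandom
graphs up to a factor $(1+o(1))^n$, by comparing them with $2$-factors.
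Corollary \ref{count} makes this comparison up to a factor $1+o(1)$ for
each type with few cycles, all of them long.

\section*{Results}
Put $V=\{1,\dots,n\}$. For $\sigma\in S_n$ let $\alpha_j(\sigma)$ count the
cycles of length $j$, and let $O_n(\sigma)$ be the order. The Ewens measure
$\nu_{n,\theta}$ gives $\sigma$ a probability proportional to
$\theta^{\alpha_1+\dots+\alpha_n}$. We write $\Phi$ for the standard normal
distribution function, and
\[
X_n(\sigma)=\frac{\log O_n(\sigma)-\frac\theta2\log^2n+\theta\log n\log\log n}
{\sqrt{\theta/3}\,\log^{3/2}n}.
\]
Barbour and Tavar\'e obtained the following estimate.

\begin{thmabc}[\cite{BT}]\label{BTthm}
For fixed $\theta>0$,
$\ \sup_x|\nu_{n,\theta}(X_n<x)-\Phi(x)|\ll(\log n)^{-1/2}$.
\end{thmabc}

For $\theta=1$ Zacharovas \cite{Z} found the next term of the expansion,
which shows that this rate is the true one. For general restrictions the
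following bound is known.

\begin{thmabc}[\cite{C}]
A uniform random cycle factor of a $\Delta$-regular digraph on $n$ vertices,
$\Delta\ge2$, has $O((n\log\Delta)/\Delta)$ cycles on average.
\end{thmabc}

Let $A$ be a doubly stochastic matrix of order $n$, let $J$ be the matrix
with all entries $1/n$, and let $\|\cdot\|$ be the Euclidean operator norm.
For $0<\gamma\le1$ let $K$ be the least odd integer with
$K\ge100\gamma^{-1}\log n$. Our hypothesis is that, for some real $T$,
\begin{equation}\label{H}\tag{H}
\|A-J\|\le1-\gamma,\qquad \max_{u,v}A(u,v)\le\delta:=T^{-30},\qquad T\ge K^4.
\end{equation}
For fixed $\gamma$ this only requires the entries to be at most
$c(\log n)^{-120}$. Note that $\delta\ge1/n$.

A cycle is \emph{long} if its length is at least $K$, and \emph{short}
otherwise. Fix $0<\theta\le1$. Take arbitrary weights $d_j\in[0,1]$ for
$j<K$, put $d_j=\theta$ for $j\ge K$, and define
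\[
w(\sigma)=\prod_{u\in V}A(u,\sigma u),\qquad
d(\sigma)=\prod_jd_j^{\alpha_j(\sigma)},\qquad
\nu_A(\sigma)=\frac{w(\sigma)d(\sigma)}{\sum_{\tau}w(\tau)d(\tau)}.
\]
We shall see that the denominator is positive. If $A$ is the normalized
adjacency matrix of a regular digraph and $d_j\equiv1$, then $\nu_A$ is
uniform on the cycle factors. For an undirected regular graph, the weights
$d_1=d_2=0$ and $d_j=1/2$ for $j\ge3$ give a uniform $2$-factor with a
random orientation. The Ewens measure is the case $A=J$, $d_j\equiv\theta$.

Let $\lambda(\sigma)$ be the partition formed by the lengths of the long
cycles. For a partition $\mu$ with $a_j$ parts equal to $j$ put
\[
|\mu|=\sum_jja_j,\qquad s(\mu)=\sum_ja_j,\qquad z_\mu=\prod_jj^{a_j}a_j!.
\]
Throughout, $n$ is sufficiently large, and implied constants depend at most
on $\theta$. The main result is a local limit theorem.

\begin{thm}\label{local}
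Assume \eqref{H}. Let $n/2\le M\le n$, and let $\mu$ be a partition of $M$
into at most $T$ parts, each at least $K$. Then for every event $E$
determined by the short cycles,
\begin{multline}\label{llt}
\nu_A(\lambda=\mu,\,E)\\
=\Bigl(1+O\Bigl(\frac1T\Bigr)\Bigr)
\frac{\theta^{s(\mu)-1}M}{z_\mu}\,\nu_A(\lambda=(M),\,E)+O(e^{-T^3}).
\end{multline}
Moreover,
\begin{equation}\label{tail}
\nu_A\bigl(|\lambda|<n-n/T\ \text{ or }\ s(\lambda)>T\bigr)\ll\frac{\log n}T.
\end{equation}
\end{thm}

For a partition $\mu$ of $n$ let $N_A(\mu)$ be the sum of $w(\sigma)$ over
the permutations of cycle type $\mu$. Thus $N_A((n))$ is the weighted
number of Hamilton cycles.

\begin{corol}\label{count}
Assume \eqref{H}. Then $N_A((n))>0$, and for every partition $\mu$ of $n$
into at most $T$ parts, each at least $K$,
\[
N_A(\mu)=\Bigl(1+O\Bigl(\frac1T\Bigr)\Bigr)\frac n{z_\mu}N_A((n)).
\]
\end{corol}

The short cycles depend on $A$, and hence so does the sum $|\lambda|$. To
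remove this dependence, choose a uniform point of $V$ independently of
$\sigma$. If its cycle is long, delete the corresponding part from
$\lambda$. Call the resulting partition $\lambda^*$.

\begin{thm}\label{tv}
Assume \eqref{H}. The total variation distance between the laws of
$\lambda^*$ under $\nu_A$ and under $\nu_{n,\theta}$ is $O(T^{-1}\log n)$.
\end{thm}

By \eqref{tail}, the deleted length is $n-|\lambda^*|+O(n/T)$ with
probability $1-o(1)$. In particular, the cycle lengths divided by $n$ have
the same limit as under $\nu_{n,\theta}$, the Poisson--Dirichlet law with
parameter $\theta$. For the order we obtain the following.

\begin{thm}\label{et}
Assume \eqref{H}. Then
\[
\sup_{x\in\mathbb R}\bigl|\nu_A(X_n<x)-\Phi(x)\bigr|\ll\frac1{\gamma\sqrt{\log n}}.
\]
\end{thm}

So the Erd\H os--Tur\'an law holds for the cycle factors of every regular
digraph with a fixed gap and degree at least $C\log^{120}n$. It holds with
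$\theta=1/2$ for the $2$-factors of every such undirected graph. The last
theorem shows that a polylogarithmic bound on the entries is needed in
\eqref{H}.

\begin{thm}\label{example}
Let $d_j\equiv1$, and let $\Delta$ be an integer with
\[
100\le\Delta\le\frac{\log n}{1000(\log\log n)^2}.
\]
There is a doubly stochastic matrix $A$ with entries at most $1/\Delta$ and
$\|A-J\|\le4/\sqrt\Delta$ such that, with $\nu_A$-probability $1-o(1)$,
\[
\log O_n\ge\exp\Bigl\{\frac{\log n}{300\Delta\log\Delta}\Bigr\}\ge\log^3n.
\]
\end{thm}

\chapter{Arcs of a random permutation}

We assume \eqref{H}, and until the last part of the proof of
Theorem \ref{local} we take $\theta=1$ and write $\nu=\nu_A$. Let $\beta$
be a parameter with
\[
T^{-4}\le\beta\le20/T.
\]
Then $K^2\beta\le20K^{-2}=o(\gamma)$ and $K^3\delta\le\beta^3$.

\section{Transition probabilities}

An \emph{edge} is an ordered pair $(u,v)$, with tail $u$ and head $v$. We
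identify $\sigma$ with the set of edges $(u,\sigma u)$. The \emph{load} of
a set $Y\subset V$ is
\[
L(Y)=\max_{u\in V}\max\Bigl\{\sum_{v\in Y}A(u,v),\ \sum_{v\in Y}A(v,u)\Bigr\}.
\]
It is subadditive, and $L(Y)\le\delta|Y|$. For a set of edges $F$ let
$V(F)$ be the set of their endpoints, and put $L(F)=L(V(F))$.

\begin{lem}\label{walks}
Let $r\in\{K,K+1\}$, and let $A_1,\dots,A_r$ be doubly stochastic matrices
satisfying \eqref{H}. Let $Y$ have load at most $2\beta$ with respect to
each of them. Let $\sim$ be a symmetric relation on $V$ in which each point
is related to at most $2K+1$ points. Fix $a,b\in V$, and give the walk
$a=v_0,v_1,\dots,v_r=b$ the weight $\prod_iA_i(v_{i-1},v_i)$.

The total weight of all walks is $(1+O(n^{-2}))/n$. The walks whose
interior points $v_1,\dots,v_{r-1}$ lie outside $Y$ and are pairwise
unrelated have total weight at least $(1-O(K\beta))/n$.
\end{lem}

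\begin{proof}
A product of at least $K/3$ of the matrices differs from $J$ in norm, and
hence in each entry, by at most $(1-\gamma)^{K/3}\le n^{-33}$. This gives
the first assertion. In particular such a product has entries at most $2/n$.

Consider the walks with $v_i\in Y$ for a given interior index $i$, and cut
them at $i$. The longer piece contributes at most $2/n$. The other piece,
summed over $v_i\in Y$, contributes at most $2\beta$.

For given $0<i<j<r$, the walks with $v_i\sim v_j$ have weight
\[
\sum_{u\sim v}Q_1(a,u)Q_2(u,v)Q_3(v,b),
\]
where $Q_1,Q_2,Q_3$ are doubly stochastic with entries at most $\delta$.
One of them has entries at most $2/n$. Bound that factor by $2/n$, and bound
one of the other two by $\delta$, so that the factor left over is $Q_1$ or
$Q_3$. The sum is then at most $2(2K+1)\delta/n$. Altogether the excluded
weight is $O(K\beta+K^3\delta)/n$.
\end{proof}

Let $F\subset\sigma$, and let $h$ be a point which is not a tail in $F$.
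Let $v=(v_0,v_1,\dots,v_K)$ be a sequence of distinct points with $v_0=h$,
indexed modulo $K+1$. Define $\sigma_v$ by $\sigma_v(v_i)=\sigma(v_{i+1})$,
and $\sigma_v=\sigma$ elsewhere. The weight of $v$ is
\[
a(\sigma,v)=\prod_{i=0}^KA(v_i,\sigma v_{i+1}).
\]
We call $v$ \emph{admissible} if no $v_i$ is a tail in $F$ and every $v_i$
lies on a long cycle of $\sigma_v$. In that case $F\subset\sigma_v$, and
every short cycle of $\sigma_v$ is a cycle of $\sigma$. Hence
$d(\sigma_v)\ge d(\sigma)$.

\begin{lem}\label{adm}
Suppose that $L(F)\le\beta$.

1) The admissible sequences have total weight at least $(1-O(K\beta))/n$.

2) Suppose that $h$ is the end of a path in $F$ with at least $K$ points,
and that $y\ne\sigma h$ is not a head in $F$. Then the admissible sequences
with $\sigma v_1=y$ have total weight at least $(1-O(K\beta))A(h,y)/n$.
\end{lem}

\begin{proof}
The matrix with entries $A(u,\sigma v)$ satisfies \eqref{H}. With respect
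to it the tails of $F$ have load at most $\beta$. Write $u\sim v$ if
$u=\sigma^tv$ for some $|t|\le K$.

For 1), apply Lemma \ref{walks} to the walks of $K+1$ steps from $h$ to
$h$. Let $Y$ consist of the tails of $F$ and the points related to $h$. For
2), the point $v_1=\sigma^{-1}y$ is neither $h$ nor a tail in $F$. Apply
Lemma \ref{walks} to the walks of $K$ steps from $v_1$ to $h$, adding to
$Y$ the points related to $v_1$. We get sequences of the stated total
weight. Their points are distinct and pairwise unrelated, except possibly
for $v_0\sim v_1$ in case 2).

It remains to show that the new cycles are long. Deleting the edges
$(v_i,\sigma v_i)$ cuts the affected cycles into paths $S_0,\dots,S_K$,
where $S_i$ starts at $\sigma v_i$. In $\sigma_v$, the path ending at $v_j$
is followed by $S_{j+1}$. In case 2) the path ending at $v_0$ contains the
given path of $F$, so it has at least $K$ points. Therefore, if $S_i$ has
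fewer than $K$ points, then either it ends at $v_i$, or $i=0$ and it ends
at $v_1$. A cycle of $\sigma_v$ made only of such paths contains all of
$S_0,S_2,S_3,\dots,S_K$. So it too has at least $K$ points.
\end{proof}

By Birkhoff's theorem there is a permutation with $w(\sigma)>0$. If it has
a short cycle, take $h$ on that cycle and $F=\varnothing$. Lemma \ref{adm}
gives a permutation of positive weight with fewer short cycles. Repeating
this, we find one without short cycles. Thus $\nu_A$ is well defined.

Below, $\nu(\,\cdot\mid F)$ denotes conditioning on the event
$F\subset\sigma$, which is assumed to have positive probability.

\begin{lem}\label{step}
Suppose that $L(F)\le\beta$ and that $h$ is not a tail in $F$. Then for
every $y$
\[
\nu(\sigma h=y\mid F)\le(1+O(K\beta))A(h,y).
\]
If $h$ is the end of a path in $F$ with at least $K$ points and $y$ is not
a head in $F$, then also
\[
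\nu(\sigma h=y\mid F)\ge(1-O(K\beta))A(h,y).
\]
\end{lem}

\begin{proof}
Put $\bar v=(v_0,v_K,\dots,v_1)$. From the definitions,
\[
(\sigma_v)_{\bar v}=\sigma,\qquad \sigma_v(v_K)=\sigma h,\qquad
w(\sigma)a(\sigma,v)=w(\sigma_v)a(\sigma_v,\bar v).
\]
So the map $(\sigma,v)\mapsto(\sigma_v,\bar v)$ is injective, and for
admissible $v$
\begin{equation}\label{balance}
\nu(\sigma\mid F)\,a(\sigma,v)\le\nu(\sigma_v\mid F)\,a(\sigma_v,\bar v).
\end{equation}
Let $p=\nu(\sigma h=y\mid F)$. Sum \eqref{balance} over $\sigma\supset F$
with $\sigma h=y$ and over admissible $v$. On the right, the first factor
of $a(\sigma_v,\bar v)$ is $A(h,y)$. Lemmas \ref{walks} and \ref{adm} give
\[
p\,(1-O(K\beta))/n\le A(h,y)(1+O(n^{-2}))/n.
\]
This is the upper bound. In particular $p\le2\delta$.

Next sum \eqref{balance} over $\sigma\supset F$ with $\sigma h\ne y$ and
over admissible $v$ with $\sigma v_1=y$. Now $\sigma_vh=y$, so
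\[
(1-p)(1-O(K\beta))A(h,y)/n\le p\,(1+O(n^{-2}))/n,
\]
which gives the lower bound.
\end{proof}

\section{Equidistribution of arcs}

The next lemma is standard. We include the argument of \cite{AW}. The sign
$\preceq$ denotes the semidefinite order.

\begin{lem}\label{conc}
Let $Y_1,\dots,Y_N$ be an adapted sequence of random positive semidefinite
matrices of order at most $n$, with $\|Y_t\|\le\delta$. Let $0\le Nb\le1$
and $0<\tau\le1$. If the conditional mean of each $Y_t$ given the past is
$\preceq bI$, then
\[
\mathbf P\Bigl(\Bigl\|\sum_tY_t\Bigr\|\ge Nb+\tau\Bigr)\le ne^{-\tau^2/(4\delta)}.
\]
If the $Y_t$ are scalars with conditional means at least $b$, then
$\mathbf P(\sum_tY_t\le Nb-\tau)\le e^{-\tau^2/(4\delta)}$.
\end{lem}

\begin{proof}
Put $\eta=\tau/(2\delta)$. Then
$e^{\eta Y_t}\preceq I+\eta(1+\eta\delta)Y_t$. Successive conditioning and
the Golden--Thompson inequality
$\operatorname{tr}e^{X+Y}\le\operatorname{tr}(e^Xe^Y)$ give
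\[
\mathbf E\operatorname{tr}\exp\Bigl\{\eta\sum_tY_t\Bigr\}
\le n\exp\{\eta(1+\eta\delta)Nb\}.
\]
Markov's inequality gives the first bound. The second follows in the same
way from $e^{-\eta Y_t}\le1-\eta(1-\eta\delta)Y_t$.
\end{proof}

An \emph{arc} of $\sigma$ is a set $\{x,\sigma x,\dots,\sigma^{k-1}x\}$ of
$k$ distinct points. Put $D=\lfloor\beta n/10\rfloor$ and $B=A-J$. Let
$B_{W,W'}$ be the submatrix with rows $W$ and columns $W'$.

\begin{lem}\label{arcs}
With $\nu$-probability at least $1-e^{-T^4}$ the following statements hold.

a) For every arc $W$ with $|W|\le2D$ and every $u\in V$, both
$\sum_{v\in W}A(u,v)$ and $\sum_{v\in W}A(v,u)$ are equal to
\[
(1+O(K^2\beta))\frac{|W|}n+O(\beta^3).
\]
In particular $L(W)\le\beta/4$.

b) For any disjoint arcs $W,W'$ with sizes in $[D,2D]$,
\[
\|B_{W,W'}\|\le\Bigl(1-\frac\gamma2\Bigr)\frac{\sqrt{|W||W'|}}n.
\]
\end{lem}

\begin{proof}
Let $F_0$ be empty or the edge set of a path, with $L(F_0)\le\beta/4$. We
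work with $\nu(\,\cdot\mid F_0)$. Let $f$ be a function from $V$ to the
positive semidefinite matrices of some order at most $n$. Assume that
$\|f(v)\|\le\delta$ and that the mean $\bar f=n^{-1}\sum_vf(v)$ has norm at
most $1/n$. The rows and columns of $A$ are scalar functions of this kind,
with mean $1/n$.

We claim that, outside an event of probability $n^5e^{-T^5}$, every arc $W$
with $|W|\le2D$ which misses $V(F_0)$ satisfies a) and
\begin{equation}\label{matrix}
\Bigl\|\sum_{v\in W}f(v)\Bigr\|\le(1+O(K^2\beta))|W|\,\|\bar f\|+O(\beta^3).
\end{equation}

Fix $x$ and put $x_t=\sigma^{t-1}x$. Call $t$ \emph{simple} if
$x_1,\dots,x_t$ are distinct and lie outside $V(F_0)$. Call it
\emph{regular} if, in addition, $L(\{x_1,\dots,x_t\})\le\beta/4$. For
$t\ge2K$ define
\[
Y_t=\begin{cases}
f(x_t)\,\mathbf 1[t\text{ is simple}],&\text{if $t-K$ is regular},\\
\bar f,&\text{otherwise}.
\end{cases}
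\]
Condition on $x_1,\dots,x_{t-K}$, and suppose that $t-K$ is regular. The
known edges $F$ have load at most $\beta/2$, and they contain a path with
at least $K$ points ending at $x_{t-K}$. After $K$ further steps the load
is still at most $\beta$. By $K$ applications of Lemma \ref{step}, every
continuation for which $t$ is simple has conditional probability
\[
(1+O(K^2\beta))\prod_{i=t-K}^{t-1}A(x_i,x_{i+1}).
\]
By Lemma \ref{walks}, the conditional mean of $Y_t$ is therefore
$\preceq(1+O(K^2\beta))\bar f$. If $f(v)=A(v,u)$ or $f(v)=A(u,v)$, it is
also at least $(1-O(K^2\beta))/n$. To see this, apply Lemma \ref{walks} to
the walks of $K+1$ steps from $x_{t-K}$ to $u$. Here the last matrix is $A$
or $A^{\mathsf T}$, the set $Y$ is $V(F)$, and the relation is equality. If
$t-K$ is not regular, both bounds are trivial.

For each $k\le2D$, split $\sum_{2K\le t\le k}Y_t$ according to the residue
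of $t$ modulo $K$. Apply Lemma \ref{conc} to each part, with
$\tau=\beta^3/K$. We have $\tau^2/(4\delta)\ge T^5$. Do this for all $x$
and $k$, for the given $f$ and for all rows and columns of $A$. Outside an
event of probability $n^5e^{-T^5}$, the sums of the $Y_t$ satisfy the
estimates in a) and \eqref{matrix}, with $k$ in place of $|W|$. The omitted
terms $t<2K$ change these estimates by $O(K\delta)=O(\beta^3)$.

Suppose that $k\le2D$ is simple and that all smaller times are regular.
Then $Y_t=f(x_t)$ for $2K\le t\le k$, so the estimates hold for the arc
$\{x_1,\dots,x_k\}$. Its load is at most $(1+o(1))\beta/5$, and hence $k$
is regular. The claim follows by induction on $k$.

With $F_0=\varnothing$ we obtain a). Take also $f(v)=b_vb_v^{\mathsf T}$,
where $b_v$ is the column of $B$ with index $v$. Here
$\|f(v)\|\le\sum_uA(u,v)^2\le\delta$ and $\bar f=BB^{\mathsf T}/n$. By
\eqref{matrix}, every arc $W'$ with $D\le|W'|\le2D$ satisfies
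\[
\|B_{V,W'}\|^2\le\bigl((1-\gamma)^2+O(K^2\beta)\bigr)|W'|/n.
\]
Now fix the first point and the size of $W'$, and condition on its edges
$F_0$. We may assume that the last inequality holds and that
$L(F_0)\le\beta/4$. Apply the claim to $f(u)=c_uc_u^{\mathsf T}$, where
$c_u^{\mathsf T}$ is the row of $B_{V,W'}$ with index $u$. Then
$\|\bar f\|=\|B_{V,W'}\|^2/n$. For the arcs $W$ disjoint from $W'$ with
$D\le|W|\le2D$ we get
\[
\|B_{W,W'}\|^2\le\bigl((1-\gamma)^2+O(K^2\beta)\bigr)|W||W'|/n^2.
\]
Since $K^2\beta=o(\gamma)$, this implies b). The total exceptional
probability is $O(n^7e^{-T^5})$, which is less than $e^{-T^4}$.
\end{proof}

\begin{lem}\label{few}
We have
\[
\nu(|\lambda|<n-n/T)\le n^{-100},\qquad \nu(s(\lambda)>T)\ll\frac{\log n}T.
\]
\end{lem}

\begin{proof}
Take $\beta=20/T$. Expose the cycles through $K$ given points one after
another. As long as these cycles are short, the load is at most
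$K^2\delta$. The entries of $A^j$ are at most $\delta$ for $j\ge1$. By
Lemma \ref{step}, the points lie on $K$ different short cycles with
probability at most $(2K\delta)^K$. If the short cycles cover more than
$n/T$ points, there are at least $(n/(2KT))^K$ such $K$-tuples. By Markov's
inequality this has probability at most
$(4K^2T\delta)^K\le e^{-K}\le n^{-100}$.

Let $K\le j\le2n/T$, so that $j\le2D$, and fix $x$. Expose the first $j-K$
steps from $x$. If they form an arc, its load is at most $\beta/4$, apart
from an event of probability $e^{-T^4}$. By Lemmas \ref{step} and
\ref{walks}, the next $K$ steps then complete a cycle of length $j$ with
probability at most $2/n$. Summing over $x$ gives $\mathbf E\alpha_j\le3/j$.
Fewer than $T/2$ cycles are longer than $2n/T$, so the second bound follows
from Markov's inequality.
\end{proof}

\chapter{Local limit theorem}

From now on $\beta=T^{-4}$ and $D=\lfloor\beta n/10\rfloor$. A permutation
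is \emph{typical} if it satisfies a) and b) of Lemma \ref{arcs} for this
$\beta$.

\section{Splitting a cycle}

Every set $U\subset V$ is given the uniform probability measure. A function
on $U\times U'$ is regarded as the kernel of an operator from $L^2(U')$ to
$L^2(U)$. Kernels are composed by averaging over the common variable.

\begin{lem}\label{kernels}
Let $r\in\{K-1,K\}$ and $\varepsilon=O(K^2\beta)$. Let
$U_1,\dots,U_r\subset V$ be non-empty. For $1\le i<r$ let $g_i\ge0$ be a
kernel on $U_i\times U_{i+1}$ whose row and column averages lie in
$[1-\varepsilon,1+\varepsilon]$, and suppose that $\|g_i-1\|\le1-\gamma/2$.
Let $g_0\ge0$ on $U_1$ and $g_r\ge0$ on $U_r$ have averages in the same
interval. Then the average of
\[
g_0(u_1)g_1(u_1,u_2)\cdots g_{r-1}(u_{r-1},u_r)g_r(u_r)
\]
over $U_1\times\dots\times U_r$ is $1+O(K\varepsilon)$.
\end{lem}

\begin{proof}
Let $1-a(u)$ and $1-b(v)$ be the row and column averages of
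$g_i'=g_i/(1+\varepsilon)$. Then $0\le a,b\le2\varepsilon$, and $a,b$ have
the same mean $c$. Put $e_i(u,v)=a(u)b(v)/c$, or $e_i=0$ if $c=0$. The row
and column averages of $e_i$ are at most $2\varepsilon$, so
$\|e_i\|\le2\varepsilon$. The kernel $h_i=g_i'+e_i$ has all row and column
averages equal to $1$, and
\[
\|h_i-1\|\le1-\gamma/2+3\varepsilon\le1-\gamma/3.
\]
A value of a kernel is at most $n$ times its operator norm. Hence a
composition of at least $K/3$ consecutive kernels $h_i$ differs from $1$ at
each point by at most $n(1-\gamma/3)^{K/3}\le n^{-10}$. We may assume that
$\varepsilon\ge n^{-10}$, as is the case in all our applications, and
otherwise add $O(n^{-10})$ to the error.

Since $0\le g_i'\le h_i$, we have pointwise
\[
0\le h_1\cdots h_{r-1}-g_1'\cdots g_{r-1}'
\le\sum_ih_1\cdots h_{i-1}e_ih_{i+1}\cdots h_{r-1}.
\]
In each term at least $K/3$ factors stand on one side of $e_i$, and their
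composition is at most $2$. The composition of the remaining factors has
row and column averages at most $2\varepsilon$. So each term is at most
$4\varepsilon$. Thus $g_1\cdots g_{r-1}=1+O(K\varepsilon)$ pointwise, and
the assertion follows.
\end{proof}

Let $\ell\ge K$, $m\ge n/(2T)$ and $q=K^2$. Note that $q$ is odd. A
\emph{configuration} is a partition of $V$ into the following pieces:
\begin{itemize}
\item directed paths $I_1,\dots,I_q$, each with at least $5D$ points, and
with $m$ points in all;
\item a directed path $P$ with $\ell-K+1$ points;
\item single points $y_1,\dots,y_{K-1}$;
\item the remaining points, together with a permutation $\rho$ of them.
\end{itemize}
It determines two permutations. The \emph{joined} permutation $\sigma$
consists of $\rho$ and the cycle
\[
(I_1\cdots I_K\ y_1\ I_{K+1}\cdots I_{2K}\ y_2\ \cdots\ y_{K-1}\
I_{q-K+1}\cdots I_q\ P)
\]
of length $\ell+m$. The \emph{split} permutation $\sigma'$ consists of
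$\rho$ and the cycles
\[
(P\,y_1y_2\cdots y_{K-1}),\qquad(I_1I_3\cdots I_q\,I_2I_4\cdots I_{q-1})
\]
of lengths $\ell$ and $m$. In each permutation the pieces are linked by
$q+K$ edges. Let $\Pi$ and $\Pi'$ be the products of the entries of $A$
over the linking edges of $\sigma$ and of $\sigma'$. The displayed cycles
are long, so $d(\sigma)=d(\sigma')$ and
\begin{equation}\label{switch}
\nu(\sigma)\,\Pi'=\nu(\sigma')\,\Pi.
\end{equation}

Let $Q(t)=\binom{m-qt+q-1}{q-1}$ be the number of ways to write $m$ as an
ordered sum of $q$ integers, each at least $t$. Put $Q=Q(5D)$. Since
$q^2D/m\ll K^4\beta T\le T^{-2}$, we have
\begin{equation}\label{Q}
Q(D)/Q(9D)=1+O(T^{-2}).
\end{equation}
A permutation $\sigma$ with a marked cycle of length $\ell+m$ arises from
exactly $(\ell+m)Q$ configurations: we choose the first point of $P$ and
the lengths of the $I_i$. A permutation $\sigma'$ with an ordered pair of
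marked cycles of lengths $\ell,m$ arises from exactly $\ell mQ$
configurations, since here we also choose the first point of $I_1$.

\begin{lem}\label{means}
If $\sigma$ is typical, the mean of $n^{q+K}\Pi'$ over its $(\ell+m)Q$
configurations is $1+O(T^{-2})$. If $\sigma'$ is typical, the mean of
$n^{q+K}\Pi$ over its $\ell mQ$ configurations is $1+O(T^{-2})$.
\end{lem}

\begin{proof}
Let $b_i$ and $a_i$ be the first and last points of $I_i$, with indices
modulo $q$. Let $p^-$ and $p^+$ be the first and last points of $P$. In
both parts we fix $P$. Lemma \ref{kernels} is used with $\varepsilon$ equal
to a constant multiple of $K^2\beta$.

1) Let $\sigma$ be given. The points $b_1$ and $a_q$ are fixed, and a
configuration is described by the tuple $(a_1,\dots,a_{q-1})$. For
$1\le i<q$ we have $b_{i+1}=\sigma a_i$ if $K\nmid i$. If $i=jK$, then
$y_j=\sigma a_i$ and $b_{i+1}=\sigma^2a_i$. Further,
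\begin{equation}\label{Pi}
\Pi'=\prod_{i=0}^{q-1}A(a_i,b_{i+2})\cdot
A(p^+,y_1)A(y_1,y_2)\cdots A(y_{K-1},p^-).
\end{equation}

Divide the part of the marked cycle outside $P$ into arcs with sizes in
$[D,2D]$, called windows. A \emph{box} is a product
$U_1\times\dots\times U_{q-1}$ of windows. Within a box each length $|I_i|$
varies by less than $4D$. Consider a box which contains a configuration.
All its tuples have $|I_i|\ge D$, and we define $\Pi'$ on them by
\eqref{Pi}. Its windows are at distance at least $D$ from one another along
the cycle. So the arcs $U_i$ and $\sigma U_{i+1}$ are disjoint, and so are
$\sigma U_{jK}$ and $\sigma U_{(j+1)K}$. Since $\sigma$ is typical, the
kernels
\[
nA(u,\sigma v)\ \text{ on }U_i\times U_{i+1},\qquad
nA(\sigma u,\sigma v)\ \text{ on }U_{jK}\times U_{(j+1)K}
\]
satisfy the hypotheses of Lemma \ref{kernels}. By a), any row or column of
$nA$, restricted to a window or to its image under $\sigma$, can serve as
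an end function in that lemma.

We average $n^{q+K}\Pi'$ over the box in two stages. First fix
$a_K,a_{2K},\dots,a_{q-K}$. The first product in \eqref{Pi} breaks into $K$
chains with fixed ends, each in its own $K-1$ variables. By
Lemma \ref{kernels} each chain contributes $1+O(K^3\beta)$, uniformly in
the fixed points. The rest of \eqref{Pi} is one chain in the $K-1$
variables $a_{jK}$, and the lemma applies again. So the average over the
box is $1+O(K^4\beta)$.

The summand is non-negative. Its sum over the configurations therefore lies
between its sum over the boxes which consist of configurations and its sum
over the boxes which contain one. The former boxes cover at least $Q(9D)$
tuples, and the latter at most $Q(D)$. By \eqref{Q}, the first assertion
follows.

2) Let $\sigma'$ be given. Now $P$ and all $y_j$ are fixed. A configuration
is described by the tuple $(a_0,\dots,a_{q-1})$ on the cycle of length $m$,
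and $b_{i+1}=\sigma'a_{i-1}$. Put $y_0=p^-$ and $y_K=p^+$. Then
\[
\Pi=\prod_{j=1}^K\Bigl(A(y_j,\sigma'a_{jK-1})
\prod_{(j-1)K<i<jK}A(a_i,\sigma'a_{i-1})\cdot A(a_{(j-1)K},y_{j-1})\Bigr).
\]
This is a product of $K$ chains with fixed ends, each in its own $K$
variables. Divide the cycle of length $m$ into windows and form boxes as
before. By Lemma \ref{kernels}, the average of $n^{q+K}\Pi$ over any box
containing a configuration is $1+O(K^4\beta)$. The two families of boxes
now cover at least $mQ(9D)$ and at most $mQ(D)$ tuples. We conclude by
\eqref{Q}.
\end{proof}

\section{Distribution of the long cycles}

\begin{proof}[Proof of Theorem \ref{local}]
First let $\theta=1$. Let $\mu$ be as in the theorem, with at least two
parts. Its largest part $m$ is at least $n/(2T)$. Let $\ell$ be another
part, and let $\kappa$ be what remains after these two are removed. Let
$\mu'$ be $\kappa$ with the part $\ell+m$ added.

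Sum \eqref{switch} over all configurations in which
$\lambda(\rho)=\kappa$ and the short cycles of $\rho$ satisfy $E$. Taking
the choice of marked cycles into account, each $\sigma\in E$ with
$\lambda(\sigma)=\mu'$ occurs $Qz_{\mu'}/z_\kappa$ times. Each
$\sigma'\in E$ with $\lambda(\sigma')=\mu$ occurs $Qz_\mu/z_\kappa$ times,
also when $\ell=m$. For typical permutations we use Lemma \ref{means}. For
the others we use $\Pi,\Pi'\le1$ and Lemma \ref{arcs}. Since
\[
z_\mu,\ z_{\mu'}\le(nT)^T\le e^{T^2},\qquad n^{q+K}\le e^T,
\]
we obtain
\[
z_\mu\,\nu(\lambda=\mu,E)
=(1+O(T^{-2}))\,z_{\mu'}\,\nu(\lambda=\mu',E)+O(e^{-T^4/2}).
\]
After fewer than $T$ such steps we reach the partition $(M)$, for which
$z_{(M)}=M$. This proves \eqref{llt} for $\theta=1$, even with the additive
error $O(e^{-2T^3})$. Lemma \ref{few} gives \eqref{tail}.

Now sum \eqref{llt}, with $E=S_n$, over all $M$ and $\mu$ to which it
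applies. There are at most $(n+1)^T$ terms, and
$\sum_{|\mu|=M}1/z_\mu\le1$. By \eqref{tail} the left sides add up to
$1-o(1)$. Hence
\begin{equation}\label{one}
\nu(s(\lambda)=1)\ge\frac1{2n}.
\end{equation}

Finally let $0<\theta\le1$, and let $\nu$ be the measure with the same
weights on short cycles and weight $1$ on long cycles. Then
$\nu_A(\sigma)=\theta^{s(\lambda)}\nu(\sigma)/Z$, where $Z\ge\theta/(2n)$
by \eqref{one}. This gives \eqref{llt}, and also
$\nu_A(|\lambda|<n-n/T)\ll n^{-99}$. The function $\theta^s$ does not
increase with $s$, so $\nu_A(s(\lambda)>T)\le\nu(s(\lambda)>T)$. Thus
\eqref{tail} holds as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Take $\theta=1$ and $d_j=0$ for $j<K$. Then $\nu(\lambda=\mu)$ is
proportional to $N_A(\mu)$, and \eqref{one} shows that $N_A((n))>0$. For
$M=n$ the main term in \eqref{llt} is $\gg1/z_\mu\ge e^{-T^2}$. So the
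additive error is absorbed in the relative one.
\end{proof}

\chapter{Erd\H os--Tur\'an law}

\section{Distribution of $\log O_n$}

\begin{proof}[Proof of Theorem \ref{tv}]
In this proof all partitions have parts at least $K$. Put
\[
p_y=\sum_{|\mu|=y}\frac{\theta^{s(\mu)}}{z_\mu},\qquad
G(x)=\sum_{0\le y\le x}p_y,
\]
so that $p_0=1$. For $n-n/T\le M\le n$ let $\pi_M$ be the probability
measure $\theta^{s(\mu)}/(z_\mu p_M)$ on the partitions of $M$. We have
$p_M\ge\theta/M$. The mean of $2^{\alpha_1+\dots+\alpha_M}$ on $S_M$ is
$M+1$, and hence
\[
\pi_M(s(\mu)>T)\le M(M+1)2^{-T}/\theta\ll1/T.
\]
For $|\mu|=M$ and $s(\mu)\le T$, Theorem \ref{local} gives
\[
\nu_A(\lambda=\mu)=(1+O(1/T))\,c_M\pi_M(\mu)+O(e^{-T^3}),
\]
where $c_M\ge0$ does not depend on $\mu$. Summing and using \eqref{tail},
we find $\sum_Mc_M=1+O(T^{-1}\log n)$. So the law of $\lambda$ is within
$O(T^{-1}\log n)$ in total variation of a mixture of the $\pi_M$.

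Suppose that $\lambda$ has the law $\pi_M$. The random point lies on a long
cycle with probability at least $1-1/T$. Given this, $\lambda^*$ takes each
value $\kappa$ with $|\kappa|\le M-K$ with probability
\[
\pi_M^*(\kappa)=\frac{\theta^{s(\kappa)+1}}{z_\kappa Mp_M}.
\]
Thus $\pi^*_M$ is $\pi_n^*$ conditioned on $|\kappa|\le M-K$. The same
count, summed over $\kappa$, gives $yp_y=\theta G(y-K)\le G(y-1)$ for every
$y\ge1$. Hence $G(y)\le(1+1/y)G(y-1)$, and the distance between $\pi^*_M$
and $\pi_n^*$ is
\[
1-\frac{G(M-K)}{G(n-K)}\le1-\frac{M-K+1}{n-K+1}\ll\frac1T.
\]
Therefore the law of $\lambda^*$ under $\nu_A$ is within $O(T^{-1}\log n)$
of $\pi_n^*$. This applies also to $\nu_{n,\theta}$, because $J$ satisfies
\eqref{H} with the same $\gamma$ and $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{et}]
Let $O^*$ be the least common multiple of the parts of $\lambda^*$. By
Chebyshev's estimate, for every permutation
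\[
0\le\log O_n-\log O^*\le\log n+\log\operatorname{lcm}(1,\dots,K)\ll K.
\]
By Theorem \ref{tv} we can couple $\nu_A$ and $\nu_{n,\theta}$ so that the
values of $O^*$ agree, outside an event of probability $O(T^{-1}\log n)$.
When they agree, the values of $X_n$ differ by $O(K\log^{-3/2}n)$. Since
$\Phi$ has bounded derivative, Theorem \ref{BTthm} gives
\[
\sup_x|\nu_A(X_n<x)-\Phi(x)|
\ll\frac1{\sqrt{\log n}}+\frac K{\log^{3/2}n}+\frac{\log n}T
\ll\frac1{\gamma\sqrt{\log n}}.\qedhere
\]
\end{proof}

\section{Example of a special matrix}

In a regular bipartite graph one edge can lie in almost all perfect
matchings. This follows from a construction of Ab\'ert, Csikv\'ari, Frenkel
and Kun \cite{ACFK}; see \cite{C}. We produce many such edges in a weighted
graph with a large spectral gap, and arrange them into cycles of prime
lengths.

\begin{proof}[Proof of Theorem \ref{example}]
We describe $A$ as a weighted bipartite graph between rows and columns, so
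that permutations are perfect matchings. Put
\[
a=\frac{2\Delta-1}{2\Delta^2-1},\qquad b=\frac{\Delta-1}{2\Delta^2-1},\qquad
R=\Bigl\lfloor\frac{\log n}{8\log(2\Delta^2)}\Bigr\rfloor,\qquad
g=\lfloor e^{R/(4\Delta)}\rfloor.
\]
Then $a+2\Delta b=b+\Delta a=1$, $b\le a$ and $1/(2\Delta)\le a\le1/\Delta$.
By the hypothesis on $\Delta$,
\begin{equation}\label{R}
\frac R{4\Delta}\ge\frac{\log n}{100\Delta\log\Delta}\ge10\log\log n.
\end{equation}

Start a tree with a \emph{central edge} of weight $a$, whose two ends have
depth $0$. Give each vertex of even depth less than $2R$ exactly $2\Delta$
children, along edges of weight $b$. Give each vertex of odd depth $\Delta$
children, along edges of weight $a$. Take $g$ disjoint copies of this tree.
The forest has $O(n^{1/4})$ vertices. By symmetry it has equally many rows
and columns, and it has the same number $\Lambda$ of leaves of each kind.

Add $N$ further rows and $N$ further columns, to make $n$ of each. Join
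every leaf to all new vertices of the opposite kind with weight $(1-a)/N$.
Join every new row to every new column with weight $c/N$, where
$c=1-\Lambda(1-a)/N$. The resulting matrix $A$ is doubly stochastic, with
entries at most $1/\Delta$.

The central edges form a matrix of norm at most $1/\Delta$. The edges from
parent rows to their children form a matrix whose rows have disjoint
supports, so its norm is at most $\Delta^{-1/2}$. The same holds for parent
columns. What remains of $A-J$ has entries $O(1/n)$ in $O(n^{1/4})$ rows
and columns, and entries $O(n^{-7/4})$ elsewhere. Its Frobenius norm is
$O(n^{-3/8})$. Hence $\|A-J\|\le4/\sqrt\Delta$.

A perfect matching induces on the forest a matching which covers all
vertices except some $j$ leaf rows and $j$ leaf columns. Write
$(N)_j=N!/(N-j)!$. The completions of such a matching have total weight
\[
(N)_j^2\Bigl(\frac{1-a}N\Bigr)^{2j}(N-j)!\Bigl(\frac cN\Bigr)^{N-j}
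=N!\Bigl(\frac cN\Bigr)^N(1-a)^{2j}\frac{(N)_j}{(cN)^j}.
\]
The last fraction is $1+O(n^{-1/2})$. So, up to this factor, the trees
carry independent matchings, in which all vertices other than leaves are
covered and each uncovered leaf has weight $1-a$.

Let $Z$ denote the total weight in this model. For a vertex $v$ of depth
$i$, let $H_v$ be the subtree formed by $v$ and its descendants, and put
$r_i=Z(H_v-v)/Z(H_v)$. Then $r_{2R}=1/(1-a)$. Summing over the child
matched to $v$ gives, for $0\le i<R$,
\[
\frac1{r_{2i}}=(1-a)r_{2i+1},\qquad\frac1{r_{2i+1}}=(1-b)r_{2i+2}.
\]
Thus
\[
\frac{r_{2i}}{r_{2i+2}}=\frac{1-b}{1-a}=\frac{2\Delta-1}{2\Delta-2}
\ge e^{1/(4\Delta)}.
\]
The odds that the central edge is used are
$ar_0^2\ge e^{R/(2\Delta)}/(2\Delta)$. By \eqref{R}, the probability that
one of the $g$ central edges is unused is $\ll\Delta e^{-R/(4\Delta)}=o(1)$.

We are still free to number the rows and the columns, and this does not
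affect $\|A-J\|$. Choose $\tau\in S_g$ with a cycle of every prime length
$p\le\sqrt g$. Number the rows and columns so that the central edges are
$(i,\tau i)$, $1\le i\le g$. With probability $1-o(1)$ all these cycles
occur in $\sigma$. By Chebyshev's estimate we then have
\[
\log O_n(\sigma)\ge\sum_{p\le\sqrt g}\log p\gg e^{R/(8\Delta)}.
\]
Together with \eqref{R} this gives the theorem.
\end{proof}

\chapter*{Conclusions}
The Erd\H os--Tur\'an law does not depend on invariance under conjugation.
Under \eqref{H}, the matrix $A$ affects the long cycle lengths,
asymptotically, only through their sum. For a fixed spectral gap the
convergence rate is $1/\sqrt{\log n}$, as on the whole symmetric group.

For matrices with a fixed gap and entries at most $(\log n)^{-C}$, the law
always holds when $C>120$, and it can fail when $C<1$. We have not tried to
optimize the first exponent, and the critical value remains open. The
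matrices in Theorem \ref{example} have unequal non-zero entries. We do not
know whether the law can fail for unweighted regular expanders.

\end{document}
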